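\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}[1]{\widehat{#1}}
\newcommand{\Hp}{H^{\varphi}}
\DeclareMathOperator{\ord}{ord}

\title[Torsions and intersection forms of trisections: a short proof]
{Torsions and intersection forms of trisected $4$--manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Florens and Moussard showed that the twisted homology, the intersection forms and the abelian Reidemeister torsions of a trisected closed $4$--manifold can be read on the central surface. We give a short proof of their theorems. The homology and the intersection forms come from one Mayer--Vietoris sequence, in which a single sector is factored out. The torsion formula is then an algebraic consequence of the homology computation, and we obtain it in an arbitrary basis.

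\vspace{1ex}
\noindent\textbf{MSC 2010}: 57Q10 57M99
\end{abstract}

\maketitle

\section{Introduction}

A trisection, in the sense of Gay and Kirby \cite{GK}, cuts a closed oriented smooth $4$--manifold $X$ into three $1$--handlebodies $X_1,X_2,X_3$ arranged around a surface $\Sigma$. Three systems of curves on $\Sigma$ determine $X$. From these curves, Feller, Klug, Schirmer and Zemke \cite{FKSZ} obtained the integral homology and the intersection form of $X$, by means of a handle decomposition. Florens and Moussard \cite{FM} then allowed coefficients twisted by a morphism $\varphi$ from $\pi_1(X)$ to a free abelian group $G$. They proved that a short complex, made of the first twisted homology of $\Sigma$ and some of its submodules, computes the homology, the intersection forms and the torsion of $(X;\varphi)$.

The proof in \cite{FM} filters $X$ by $\Sigma$ and the spine of the trisection, and computes the torsion of each stage. The shortest proof we know is that of Moussard and Schirmer \cite{MS}, which also covers multisections, manifolds with boundary and other coefficients. They retract the punctured manifold onto a CW--complex whose cells they match with curves on $\Sigma$. The standard form of the Heegaard diagrams of the $\partial X_i$ provides their free modules and their bases. A \v{C}ech interpretation of the untwisted statements is due to Lambert-Cole \cite{LC}.

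Here we prove the theorems of \cite{FM} from two observations. The first is that, modulo $X_2$, the manifold $X$ is the union of two pairs of spaces which are pairs of graphs up to homotopy. The resulting Mayer--Vietoris sequence gives the homology, whether or not $\varphi$ is trivial, and its connecting maps give the intersection forms. The second is that the torsion needs no further topology: it is determined by the homology over $\Z[G]$, and the algebraic formula expressing this remains valid for complexes of \emph{non-free} modules, such as the complex of \cite{FM}. So the proof of the three main theorems uses no puncture, no cellular model of $X$ built from the diagram, no standard form of Heegaard diagrams, and no torsion of a long exact sequence.

Both observations have antecedents. Setting one piece of a triple union against the other two is the framework of Wall's non-additivity theorem \cite{Wa}. The handle decomposition of \cite{FKSZ} also singles out one sector and the opposite handlebody, and the intersection form is computed there by pushing a cycle off the boundary of that sector. The expression of torsion through orders of homology modules is due to Milnor \cite{Mi} and Turaev \cite{Tu86}; see also \cite{KL}. Its extension to non-free modules (Lemma~\ref{lemtorsion}) is an elementary case of the determinant formalism of \cite{KM}, and we claim no novelty for it. For the free complexes obtained after puncturing, it is already noted in \cite{FM,MS} that any basis over $\Z[G]$ may be used. Our contribution is the way these ideas are combined.

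\subsection*{Plan of the paper}
Section~\ref{secstatements} contains the statements, and Section~\ref{secprelim} three general lemmas. We compute the homology in Section~\ref{sechomology} and deduce the torsion in Section~\ref{sectorsion}. Section~\ref{secpunctured} recovers the results of \cite{FM} on the punctured manifold; it is not used elsewhere. The intersection forms are computed in Section~\ref{secforms}, and Section~\ref{secexample} gives an example.

\subsection*{Conventions}
Boundaries are oriented with the outward normal first. A transverse intersection point of chains $x$ and $y$ in an oriented manifold $M$ is positive if an oriented basis of $x$ followed by one of $y$ orients $M$. The resulting intersection number is written $x\cdot_M y$. A cycle and its class are often denoted by the same letter. Results of \cite{FM} are numbered as in the arXiv text of January 2019.

\section{Statement of the results}\label{secstatements}

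Let $X=X_1\cup X_2\cup X_3$ be a $(g,k)$--trisection of a closed connected oriented smooth $4$--manifold. Thus each $X_i$ is diffeomorphic to $\natural^k(S^1\times B^3)$, and
$$H_\alpha=X_3\cap X_1,\qquad H_\beta=X_1\cap X_2,\qquad H_\gamma=X_2\cap X_3$$
are genus $g$ handlebodies with common boundary $\Sigma=X_1\cap X_2\cap X_3$. Each $\partial X_i$ is the union of two of them. For $\nu\in\{\alpha,\beta,\gamma\}$, let $\nu_1,\dots,\nu_g$ be a complete system of meridians of $H_\nu$.

Let $\varphi:\pi_1(X)\to G$ be a morphism, possibly trivial, to a finitely generated free abelian group. Set $\Lambda=\Z[G]$, let $\F$ be its field of fractions, and let $R$ be $\Lambda$ or $\F$. We assume that $\varphi$ is onto, which loses nothing. Indeed, enlarging $G$ only extends scalars along a free ring extension, and a change of homology basis multiplies the two sides of each torsion formula below by the same factor.

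\subsection{Homology}

Let $L_\nu\subset\Hp_1(\Sigma;R)$ be the submodule generated by the lifts of the curves $\nu_i$. Consider the complex $C^R$, in degrees $4$ to $0$:
\begin{multline*}
\Hp_2(\Sigma;R)\xrightarrow{\ 0\ }
(L_\alpha\cap L_\beta)\oplus(L_\beta\cap L_\gamma)\oplus(L_\gamma\cap L_\alpha)\\
\xrightarrow{\ \zeta\ }L_\alpha\oplus L_\beta\oplus L_\gamma
\xrightarrow{\ \iota\ }\Hp_1(\Sigma;R)\xrightarrow{\ 0\ }\Hp_0(\Sigma;R),
\end{multline*}
where $\zeta(x,y,z)=(x-z,y-x,z-y)$ and $\iota(a,b,c)=a+b+c$. If $\varphi$ is trivial, both end terms equal $R$. Otherwise the first one vanishes. The following is \cite[Theorems 2.1 and 2.3]{FM}.

\begin{theorem}\label{thhomology}
There is a canonical isomorphism $\Hp_*(X;R)\simeq H_*(C^R)$. In particular,
\begin{gather*}
\Hp_1(X;R)\simeq\frac{\Hp_1(\Sigma;R)}{L_\alpha+L_\beta+L_\gamma},\qquad
\Hp_3(X;R)\simeq L_\alpha\cap L_\beta\cap L_\gamma,\\
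\Hp_2(X;R)\simeq\frac{L_\alpha\cap(L_\beta+L_\gamma)}{(L_\alpha\cap L_\beta)+(L_\alpha\cap L_\gamma)}.
\end{gather*}
\end{theorem}

\subsection{Intersection forms}

Orient $H_\alpha$ as a part of $\partial X_1$, and $\Sigma$ as $\partial H_\alpha$. The next statement is \cite[Theorem 2.5 and Proposition 2.6]{FM}, together with their untwisted versions.

\begin{theorem}\label{thforms}
Use the isomorphisms of Theorem~\ref{thhomology}.
\begin{enumerate}
\item Let $z,z'\in\Hp_2(X;R)$ correspond to $a,a'\in L_\alpha\cap(L_\beta+L_\gamma)$, and write $a+b+c=0$ with $b\in L_\beta$ and $c\in L_\gamma$. Then
$\langle z,z'\rangle^\varphi_X=\langle c,a'\rangle^\varphi_\Sigma$.
\item Let $u\in\Hp_1(\Sigma;R)$, and let $m\in\Hp_3(X;R)$ correspond to $\mu\in L_\alpha\cap L_\beta\cap L_\gamma$. Then
$\langle u,m\rangle^\varphi_X=\langle u,\mu\rangle^\varphi_\Sigma$.
\end{enumerate}
\end{theorem}

\subsection{Abelian torsions}

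The units of $\Lambda$ form the group $\pm G=\pm\varphi(H_1(X))$. All equalities between torsions, orders and indices are understood in $\F^*/\pm G$. To a finitely generated $\Lambda$--module $M$ and a basis $b$ of $M\otimes_\Lambda\F$, Section~\ref{subsecalgebra} attaches an \emph{index} $[M:b]$. When $b$ comes from a family in $M$, this is the order of $M/\langle b\rangle$.

\begin{theorem}\label{thtorsion}
For every complex basis $c$ of $C^\F$ and every homology basis $h$ of $(X;\varphi)$ and $C^\F$,
$$\tau^\varphi(X;h)=\kappa(c)\,\tau(C^\F;c,h),\qquad\text{where}\quad
\kappa(c)=\prod_i\,[C^\Lambda_i:c_i]^{(-1)^{i+1}}.$$
If $\varphi$ is non-trivial, there is a basis $c$ with $\kappa(c)=1$.
\end{theorem}

This contains \cite[Theorem 2.7]{FM}. The explicit basis given there is recovered in Section~\ref{subsecbases}.

Finally, let $B\subset X$ be a small ball centered at a point of $\Sigma$ away from the curves, meeting each piece of the trisection in a standard ball. Write $\p Z=Z\setminus\mathrm{Int}(B)$ for $Z\subset X$, and fix $\star\in\partial\p\Sigma$. Define $\p L_\nu$ and $\p C^R$ like $L_\nu$ and $C^R$, with the pair $(\p\Sigma,\star)$ in place of $\Sigma$. The end terms of $\p C^R$ vanish. The last statement gathers \cite[Theorems 2.4 and 7.2, Proposition 7.4]{FM}.

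\begin{theorem}\label{thpunctured}
Assume that $\varphi$ is non-trivial.
\begin{enumerate}
\item There is a canonical isomorphism $\Hp_*(\p X,\star;R)\simeq H_*(\p C^R)$, and $\p C^\Lambda$ is a free complex. Thus $\iota$ presents $\Hp_1(\p X,\star;\Lambda)$. This module has the same torsion submodule as $\Hp_1(X;\Lambda)$.
\item For every basis $\p c$ of $\p C^\Lambda$ and every homology basis $\p h$, we have $\tau^\varphi(\p X,\star;\p h)=\tau(\p C^\F;\p c,\p h)$.
\item Let $h$ be a homology basis of $(X;\varphi)$, and $u$ a loop in $\p X$ based at $\star$ with $\varphi(u)\neq1$. Then $\p h=(\partial B.h_3,\,h_2,\,h_1.u)$ is a homology basis of $(\p X,\star;\varphi)$, and $\tau^\varphi(\p X,\star;\p h)=(\varphi(u)-1)\,\tau^\varphi(X;h)$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{secprelim}

\subsection{Algebraic torsion}\label{subsecalgebra}

For two bases $b,c$ of a vector space, $[b/c]$ is the determinant of $b$ in the basis $c$. Take a finite complex of finite dimensional $\F$--vector spaces, with bases $c_i$ of the chains and $h_i$ of the homology. Its torsion is
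$$\prod_i\,[b_ih_ib_{i-1}/c_i]^{(-1)^{i+1}},$$
where $b_i$ is any basis of the $i$--boundaries, and $h_i$, $b_{i-1}$ are lifted to $i$--chains.

The ring $\Lambda$ is a Noetherian unique factorization domain. All $\Lambda$--modules in this subsection are finitely generated, and $M_\F$ stands for $M\otimes_\Lambda\F$. The \emph{order} of a torsion module $T$ is $\ord T=\prod_p p^{\ell_p(T)}$. Here $p$ runs over the primes of $\Lambda$ up to units, and $\ell_p(T)$ is the length of $T_{(p)}$ over the discrete valuation ring $\Lambda_{(p)}$. Since lengths add, the order is multiplicative in short exact sequences. By the Smith normal form over each $\Lambda_{(p)}$, the cokernel of a nonsingular square matrix $A$ has order $\det A$.

Let $M$ be a module and $b$ a basis of $M_\F$. Choose a free submodule $P\subset M$ with $M/P$ torsion, and a basis $e$ of $P$. Set
$$[M:b]=[b/e]\,\ord(M/P).$$
Replacing $(P,e)$ by $(P',e')$ with $P'\subset P$ multiplies the order by $[e'/e]$ and divides the determinant by the same amount. Any two choices $P,P'$ contain a third one, namely $sP'$ where $s\neq0$ annihilates $M/P$. Hence the index $[M:b]$ is well defined. It equals $\ord(M/\langle b\rangle)$ if $b$ comes from a family in $M$, and it equals $1$ if $b$ is a basis of $M$. Clearly
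\begin{equation}\label{eqchange}
[M:b']=[b'/b]\,[M:b].
\end{equation}

\begin{lemma}\label{lemindex}
If $0\to M'\to M\to M''\to0$ is exact and $b',b''$ are bases of $M'_\F,M''_\F$, then $[M:b'b'']=[M':b']\,[M'':b'']$.
\end{lemma}

\begin{proof}
By \eqref{eqchange}, we may assume that $b'$ and $b''$ come from $M'$ and $M''$. Lift $b''$ to $M$. As $b''$ is linearly independent, the sequence
$$0\to M'/\langle b'\rangle\to M/\langle b'b''\rangle\to M''/\langle b''\rangle\to0$$
is exact. Take orders.
\end{proof}

\begin{lemma}\label{lemtorsion}
Let $K$ be a finite complex of $\Lambda$--modules, not necessarily free. For any complex basis $c$ and homology basis $h$ of $K_\F$,
$$\tau(K_\F;c,h)\,\prod_i[K_i:c_i]^{(-1)^{i+1}}=\prod_i[H_i(K):h_i]^{(-1)^{i+1}}.$$
\end{lemma}

\begin{proof}
Let $B_i\subset K_i$ be the module of boundaries. By \eqref{eqchange} and two applications of Lemma~\ref{lemindex},
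$$[b_ih_ib_{i-1}/c_i]\,[K_i:c_i]=[B_i:b_i]\,[H_i(K):h_i]\,[B_{i-1}:b_{i-1}].$$
The indices of the $B_i$ cancel in the alternating product.
\end{proof}

\subsection{Twisted homology and Reidemeister torsion}

Let $\overline X\to X$ be the covering with group $G$ defined by $\varphi$, and let $\overline Z$ be the preimage of $Z\subset X$. Then $\Hp_*(Z,Z';\Lambda)$ is the integral homology of $(\overline Z,\overline{Z'})$, and tensoring with $\F$ gives $\Hp_*(Z,Z';\F)$. Localization is exact, so $C^\F=C^\Lambda\otimes_\Lambda\F$, and likewise for $\p C$. It is therefore enough to prove the statements on homology and intersection forms for $R=\Lambda$. \emph{From now on, homology has coefficients in $\Lambda$ unless otherwise stated.}

The torsion $\tau^\varphi(X;h)$ is that of the cellular complex of $\overline X$, tensored with $\F$, for any triangulation of $X$ and a basis of lifted cells. Such a basis has index $1$ in each degree, so Lemma~\ref{lemtorsion} gives
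\begin{equation}\label{eqtau}
\tau^\varphi(X;h)=\prod_i\,[\Hp_i(X):h_i]^{(-1)^{i+1}}.
\end{equation}
The same formula holds for $\Sigma$ and for the pair $(\p X,\star)$.

\subsection{Twisted intersection forms}

For $M=X$ or $\Sigma$, the twisted form is
$$\langle x,y\rangle^\varphi_M=\sum_{t\in G}(x\cdot_{\overline M}ty)\,t,$$
extended sesquilinearly to $\F$. We will use the usual rule for computing an intersection number inside a hypersurface. Let $M$ be an oriented manifold, possibly non-compact, and consider one of the following situations.
\begin{itemize}
\item A properly embedded hypersurface $N$ cuts $M$ into $M'$ and $M''$, and is oriented as a part of $\partial M'$. The map $d$ is the Mayer--Vietoris map, absolute or relative to the boundary. It sends a cycle $x'+x''$ to the part of $\partial x'$ lying in $N$.
\item $N=\partial M$ and $M'=M$. The map $d$ is the connecting map of $(M,\partial M)$.
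\end{itemize}

\begin{lemma}\label{lemslice}
Let $x$ be a class in $M$ and $y$ a class in $N$, with degrees adding up to $\dim M$. Assume that one is absolute and the other relative to the boundary, $x$ being the relative one if $N=\partial M$. Then
$$x\cdot_My=dx\cdot_Ny\qquad\text{and}\qquad y\cdot_Mx=(-1)^{\deg y}\,y\cdot_Ndx.$$
\end{lemma}

\begin{proof}
Take $x$ transverse to $N$, so that $x\cap N$ represents $dx$, and take $y$ transverse to $x\cap N$ in $N$. Both sides count the same points. At such a point, let $n$ be a normal vector pointing out of $M'$. Then $M$ is oriented by $(n,N)$ and $x$ by $(n,dx)$, which gives the signs.
\end{proof}

\section{Homology of $(X;\varphi)$}\label{sechomology}

Set $V=\Hp_1(\Sigma)$. All the information we need on the pieces is in the following lemma.

\begin{lemma}\label{lempieces}
Let $Z$ be one of the $H_\nu$, one of the $X_i$, or $X$. Let $L_Z$ be the sum of the $L_\nu$ such that $H_\nu\subset Z$. The inclusion of $\Sigma$ induces isomorphisms $\Hp_0(\Sigma)\simeq\Hp_0(Z)$ and $V/L_Z\simeq\Hp_1(Z)$. If $Z\neq X$, then $\Hp_q(Z)=0$ for $q\geq2$.
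\end{lemma}

\begin{proof}
Up to homotopy, $H_\nu$ is $\Sigma$ with the meridian disks and a $3$--cell attached, and $X_i$ is $\partial X_i$ with cells of dimensions $3$ and $4$ attached. So $Z$ arises from $\Sigma$ by attaching the meridian disks it contains, then cells of dimension at least $3$. Lifting these cells gives the first assertion. If $Z\neq X$, then $Z$ retracts by deformation onto a graph, and so does $\overline Z$.
\end{proof}

In particular, $\overline\Sigma$ is connected. If $\varphi$ is non-trivial, it is also non-compact, so that $\Hp_2(\Sigma)=0$, as announced.

\begin{proof}[Proof of Theorem~\ref{thhomology}]
Lemma~\ref{lempieces} settles degrees $0$ and $1$. For the others, we work modulo $X_2$. Set $W=X_1\cup X_3$. By excision, $(X,X_2)$ has the homology of
$$(W,\partial W)=(X_1,H_\beta)\cup(X_3,H_\gamma),$$
and these two pairs intersect in $(H_\alpha,\Sigma)$.

By Lemma~\ref{lempieces}, the homology of $(X_1,H_\beta)$ is concentrated in degree $2$. There, the connecting map identifies it with
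$$\ker\big(V/L_\beta\to V/(L_\alpha+L_\beta)\big)=L_\alpha/(L_\alpha\cap L_\beta).$$
The same holds for $(X_3,H_\gamma)$, with $\gamma$ in place of $\beta$. Likewise, $\Hp_q(H_\alpha,\Sigma)$ is $0$, $L_\alpha$ and $\Hp_2(\Sigma)$ for $q=1,2,3$ respectively. The Mayer--Vietoris sequence therefore gives $\Hp_4(X,X_2)\simeq\Hp_2(\Sigma)$ and an exact sequence
$$0\to\Hp_3(X,X_2)\xrightarrow{\ d\ }L_\alpha\to
\frac{L_\alpha}{L_\alpha\cap L_\beta}\oplus\frac{L_\alpha}{L_\alpha\cap L_\gamma}
\to\Hp_2(X,X_2)\to0,$$
whose middle map is $a\mapsto(a,-a)$. Taking the kernel and the cokernel of this map, we get
$$\Hp_3(X,X_2)\simeq L_\alpha\cap L_\beta\cap L_\gamma,\qquad
\Hp_2(X,X_2)\simeq\frac{L_\alpha}{(L_\alpha\cap L_\beta)+(L_\alpha\cap L_\gamma)}.$$
In the second isomorphism, $a\in L_\alpha$ corresponds to any $2$--chain $D_a$ of $\overline{H_\alpha}$ with boundary $a$.

Now $X_2$ has no homology above degree $1$. Hence $\Hp_q(X)=\Hp_q(X,X_2)$ for $q\geq3$, and $\Hp_2(X)$ is the kernel of
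$$\Hp_2(X,X_2)\to\Hp_1(X_2)=V/(L_\beta+L_\gamma),\qquad D_a\mapsto a.$$
This proves the three displayed formulas of the theorem.

These modules are those of $H_*(C^\Lambda)$. Indeed, $\ker\zeta$ consists of the triples $(\mu,\mu,\mu)$ with $\mu\in L_\alpha\cap L_\beta\cap L_\gamma$. The projection $(a,b,c)\mapsto a$ maps $\ker\iota$ onto $L_\alpha\cap(L_\beta+L_\gamma)$, and $\operatorname{Im}\zeta$ onto $(L_\alpha\cap L_\beta)+(L_\alpha\cap L_\gamma)$. Its kernel on $\ker\iota$ consists of the triples $(0,y,-y)=\zeta(0,y,0)$ with $y\in L_\beta\cap L_\gamma$, so it lies in $\operatorname{Im}\zeta$.
\end{proof}

Given $(a,b,c)\in\ker\iota$, choose $2$--chains $D_a$, $D_b$, $D_c$ in $\overline{H_\alpha}$, $\overline{H_\beta}$, $\overline{H_\gamma}$ bounded by $a$, $b$, $c$, and a $2$--chain $T$ in $\overline\Sigma$ bounded by $a+b+c$. The cycle
\begin{equation}\label{eqcycle}
z=D_a+D_b+D_c-T
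\end{equation}
equals $D_a$ modulo $\overline{X_2}$, so it represents the class corresponding to $(a,b,c)$. The identification is thus symmetric in $\alpha,\beta,\gamma$, and agrees with that of \cite{FM}.

\section{Torsion of $(X;\varphi)$}\label{sectorsion}

\subsection{Computation of the torsion}

\begin{proof}[Proof of Theorem~\ref{thtorsion}]
Apply Lemma~\ref{lemtorsion} to $K=C^\Lambda$. The left-hand side is $\kappa(c)\,\tau(C^\F;c,h)$. By Theorem~\ref{thhomology} and \eqref{eqtau}, the right-hand side is $\tau^\varphi(X;h)$.

Assume that $\varphi$ is non-trivial, so that $g\geq1$. By the Euler characteristic, $C_1^\F$ has dimension $2g-2$. If $g\geq2$, take any basis $c$ and divide one vector of $c_1$ by $\kappa(c)$. By \eqref{eqchange}, the new basis has $\kappa=1$. If $g=1$, then $G$ is infinite cyclic and each $\overline{H_\nu}$ is a solid cylinder, so $L_\nu=V=\Z$. The modules of $C^\Lambda$ in degrees $3$ to $0$ are then $\Z^3,\Z^3,\Z,\Z$, with trivial action of $G$. Their orders cancel, and the empty basis has $\kappa=1$.
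\end{proof}

\subsection{Explicit bases}\label{subsecbases}

We now evaluate $\kappa$ on the bases used in \cite[Section 6.1]{FM}. Let $\varphi$ be non-trivial. A \emph{symplectic basis} is a family of loops $(x_i,y_i)_{1\leq i\leq g}$ forming the $1$--cells of a decomposition of $\Sigma$ with one vertex $\star$ and one $2$--cell, attached along $\prod_i[x_i,y_i]$. We only use bases with $\varphi(x_i)=1$ for all $i$. Set $t_i=\varphi(y_i)$. With suitable lifts, $\partial x_i=0$, $\partial y_i=(t_i-1)\star$, and the $2$--cell has boundary
$$\delta=\sum_i(1-t_i)\,x_i.$$
Renumber so that $s=t_1-1$ is not zero. Define the following families.
\begin{itemize}
\item From any such basis, set $c_\Sigma=\big(x_i,\ y_i-\frac{t_i-1}{s}\,y_1\big)_{i\geq2}$.
\item From a basis whose $x_i$ are the meridians $\nu_i$, set $c_\nu=(x_2,\dots,x_g)$ and $s_\nu=s$.
\item From a basis such that $(x_1,\dots,x_g)$ and $(x_1,\dots,x_k,y_{k+1},\dots,y_g)$ are systems of meridians of $H_\nu$ and $H_{\nu'}$, set $c_{\nu\nu'}=(x_2,\dots,x_k)$ and $s_{\nu\nu'}=s$. Here $t_i=1$ for $i>k$, and we renumber only the first $k$ indices.
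\end{itemize}
Bases of the third kind exist because every Heegaard splitting of $\sharp^k(S^1\times S^2)$ is standard \cite{Wal}. This fact serves only to write down these particular families.

\begin{proposition}\label{propbases}
The family $c=(c_{\alpha\beta}.c_{\beta\gamma}.c_{\gamma\alpha},\ c_\alpha.c_\beta.c_\gamma,\ c_\Sigma)$ is a basis of $C^\F$, and
$$\kappa(c)=\frac{s_{\alpha\beta}\,s_{\beta\gamma}\,s_{\gamma\alpha}}{s_\alpha\,s_\beta\,s_\gamma}.$$
\end{proposition}

\begin{proof}
View $V$ inside $\Lambda^{2g}/\Lambda\delta$, where $\Lambda^{2g}$ is free on the $1$--cells. By Lemma~\ref{lempieces}, any system of meridians of $H_\nu$ generates $L_\nu$. For a basis of the second kind, $L_\nu=\langle x_1,\dots,x_g\rangle/\Lambda\delta$. For a basis of the third kind, $L_\nu$ and $L_{\nu'}$ are the images of two coordinate submodules which both contain $\delta$, so $L_\nu\cap L_{\nu'}=\langle x_1,\dots,x_k\rangle/\Lambda\delta$. In both cases, the $x_i$ with $i\geq2$ are independent, and factoring them out leaves $\Lambda/(s)$. Hence $[L_\nu:c_\nu]=s_\nu$ and $[L_\nu\cap L_{\nu'}:c_{\nu\nu'}]=s_{\nu\nu'}$.

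Finally, $(\delta,c_\Sigma,y_1/s)$ has determinant $\pm1$ in the basis of $1$--cells, and $\partial(y_1/s)=\star$. So $c_\Sigma$ is a basis of $V_\F$ and $\tau^\varphi(\Sigma;c_\Sigma)=1$. By \eqref{eqtau} for $\Sigma$, the factors of $\kappa(c)$ in degrees $1$ and $0$ cancel.
\end{proof}

If $k\geq2$, divide the first vector of each family $c_\nu$, $c_{\nu\nu'}$ by the corresponding $s$. The result is the basis of \cite{FM}, and it has $\kappa=1$ by \eqref{eqchange}. If $k=1$, the families $c_{\nu\nu'}$ are empty, and the factors $s_{\nu\nu'}$ must be kept or absorbed elsewhere; see Section~\ref{secexample}.

\section{The pair $(\p X,\star)$}\label{secpunctured}

\begin{proof}[Proof of Theorem~\ref{thpunctured}]
The spaces $\p H_\nu$ and $\p X_i$ are still $1$--handlebodies. The former retracts by deformation onto the union of $\p\Sigma$ and the meridian disks. The boundary of the latter is $\p H_\nu\cup\p H_{\nu'}$ with a $3$--cell attached. So Lemma~\ref{lempieces} holds, with the same proof, for the pairs $(\p Z,\star)$. The proof of Theorem~\ref{thhomology} uses only that lemma and exact sequences. Replacing the sequences of pairs by those of triples ending in $\star$, it yields $\Hp_*(\p X,\star)\simeq H_*(\p C^\Lambda)$.

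The surface $\p\Sigma$ retracts by deformation onto a wedge of $2g$ circles at $\star$, among which we may include based copies of the $\nu_i$. Hence $\Hp_1(\p\Sigma,\star)$ and $\p L_\nu$ are free. By Mayer--Vietoris, $\p L_\nu\cap\p L_{\nu'}\simeq\Hp_2(\p H_\nu\cup\p H_{\nu'})$. This module is free, because a punctured $\sharp^k(S^1\times S^2)$ is homotopy equivalent to a wedge of circles and $2$--spheres. So $\p C^\Lambda$ is free, and (2) follows from Lemma~\ref{lemtorsion} and \eqref{eqtau}.

The homology of $(X,\p X)$ is a single $\Lambda$ in degree $4$, and $\Hp_4(X)=0$. The sequences of $(X,\p X,\star)$ and $(X,\star)$ thus give $\Hp_2(\p X,\star)\simeq\Hp_2(X)$ and exact sequences
\begin{gather*}
0\to\Lambda\xrightarrow{\ \partial B\ }\Hp_3(\p X,\star)\to\Hp_3(X)\to0,\\
0\to\Hp_1(X)\to\Hp_1(\p X,\star)\to\Lambda\to\Hp_0(X)\to0.
\end{gather*}
As $\Lambda$ is torsion-free, the second one completes the proof of (1). In that sequence, $u$ maps to $\varphi(u)-1$. So $\p h$ is a homology basis. By Lemma~\ref{lemindex}, $\p h$ and $h$ have the same indices in degrees $2$ and $3$, while
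$$[\Hp_1(\p X,\star):h_1.u]\,\ord\Hp_0(X)=(\varphi(u)-1)\,[\Hp_1(X):h_1].$$
Now (3) follows from \eqref{eqtau}.
\end{proof}

\section{Intersection forms}\label{secforms}

\begin{proof}[Proof of Theorem~\ref{thforms}]
The isomorphisms of Theorem~\ref{thhomology} are $G$--equivariant. It is therefore enough to prove both formulas for the ordinary intersection numbers in $\overline X$ and $\overline\Sigma$. We work in the covering and omit the bars.

After rounding the corner of $W=X_1\cup X_3$ along $\Sigma$, the handlebody $H_\alpha$ is a properly embedded hypersurface cutting $W$ into $X_1$ and $X_3$. We apply Lemma~\ref{lemslice} first to $H_\alpha\subset W$, then to $\Sigma=\partial H_\alpha$. A cycle of $W$ can be pushed into the interior of $W$. Its intersection number with a class of $X$ may thus be computed in $W$, using the image of that class in $H_*(X,X_2)=H_*(W,\partial W)$.

(1) Represent $z$ by the cycle \eqref{eqcycle}, which lies in $W$. It is the sum of $z-D_c$, which lies in $X_1$, and $D_c$, which lies in $X_3$. Hence $dz=-c$ in $H_1(H_\alpha)$. The image of $z'$ in $H_2(W,\partial W)$ is $D_{a'}$, which lies in $H_\alpha$. Therefore
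$$z\cdot_Xz'=z\cdot_WD_{a'}=-\,c\cdot_{H_\alpha}D_{a'}=c\cdot_\Sigma a'.$$

(2) By construction, $\mu$ is the boundary of $dm\in H_2(H_\alpha,\Sigma)$. Therefore
\[u\cdot_Xm=u\cdot_Wm=-\,u\cdot_{H_\alpha}dm=u\cdot_\Sigma\mu.\qedhere\]
\end{proof}

\section{Example}\label{secexample}

The manifold $X=(S^1\times S^3)\,\sharp\,\C P^2$ has a $(2,1)$--trisection with
$$\alpha=(x_1,x_2),\qquad\beta=(x_1,y_2),\qquad\gamma=(x_1,x_2y_2),$$
where $x_2\cdot_\Sigma y_2=1$. Let $G=\langle t\rangle$ and $\varphi(y_1)=t$. Then $V=E\oplus\Lambda x_2\oplus\Lambda y_2$, where $E\simeq\Lambda/(t-1)$ is generated by $x_1$, and
$$L_\alpha=E\oplus\Lambda x_2,\qquad L_\beta=E\oplus\Lambda y_2,\qquad L_\gamma=E\oplus\Lambda(x_2+y_2).$$
Theorem~\ref{thhomology} gives $\Hp_1(X)=0$, $\Hp_3(X)\simeq E$ and $\Hp_2(X)\simeq\Lambda$. The last module is generated by $h=(x_2,y_2,-x_2-y_2)$. By Theorem~\ref{thforms},
$$\langle h,h\rangle_X^\varphi=\langle-x_2-y_2,x_2\rangle_\Sigma^\varphi=1.$$

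Take $c_\alpha=(x_2)$, $c_\beta=(y_2)$, $c_\gamma=(x_2+y_2)$ and $c_\Sigma=(x_2,y_2)$. Then $\tau(C^\F;c,h)=1$. The six factors in Proposition~\ref{propbases} all equal $t-1$, so $\tau^\varphi(X;h)=1$. This agrees with \eqref{eqtau}, since $\Hp_0(X)$ and $\Hp_3(X)$ both have order $t-1$. Dividing $c_\alpha$, $c_\beta$, $c_\gamma$ by $t-1$ and ignoring the $s_{\nu\nu'}$ would give $(t-1)^{-3}$ instead.

\end{document}
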